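\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\Bo}{\mathcal{B}(\Omega)}
\newcommand{\BUC}{\mathrm{BUC}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{A Sharp Reproducing Kernel Thesis for Operators on Bergman-type Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how integrable the functions $U_zTk_z$ and $U_zT^*k_z$ must be for the
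reproducing kernel thesis to hold. We find the exact range of $L^p$ conditions
on every bounded symmetric domain, for every standard weight. On the unit ball
we find all rearrangement-invariant conditions that imply boundedness, all
those that give the thesis for compactness, and the exact range of pairs of
exponents for $T$ and $T^*$. We also show that Toeplitz operators with uniformly
continuous symbols are dense in the Toeplitz algebra of any Bergman-type space.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to find the exact hypotheses under which boundedness and compactness
of an operator $T$ on a Bergman space can be read off from the normalized
reproducing kernels $k_z$. Statements of this kind are called reproducing kernel
theses (RKT). The hypotheses have the form
\[
[T]_X:=\sup_{z}\norm{U_zTk_z}_X<\infty ,
\]
where $U_z$ is the weighted translation that takes the origin to $z$ and $X$ is
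a function space. We write $[T]_p$ when $X=L^p$.

On the disc, Zorboska \cite{Zor} (for Toeplitz operators) and Miao and Zheng
\cite{MZ} (in general) showed that the Berezin transform detects compactness
when $[T]_p$ and $[T^*]_p$ are finite for some $p>3$. Mitkovski and Wick
\cite{MW} proved an RKT for boundedness and for compactness on an axiomatic
class of Bergman-type spaces. Their condition is
\[
p>p_*:=\frac{4-\kappa}{2-\kappa},
\]
where $\kappa$ is a constant in the Rudin--Forelli estimates for the space.
Later, Isralowitz, Mitkovski and Wick \cite{IMW} introduced weakly localized
operators, and Xia \cite{Xia} proved that on the ball these are limits of
Toeplitz operators. On the disc, Lou, Rasila and Zhu \cite{LRZ} removed the
condition on $T^*$ at the price of a larger exponent. In the negative direction,
the compactness theorem fails on the disc at $p=3$ by \cite[Example 2]{MZ}, and
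Looi \cite{Looi} has recently given a Toeplitz counterexample. For symmetric
domains of higher rank there are compactness criteria inside the Toeplitz algebra
\cite{Eng,Hag} and a theory of weakly localized operators for large weights
\cite{Dew}. The form of the Rudin--Forelli estimates assumed in \cite{MW} is not
available on irreducible domains of rank at least two.

We improve these results in three ways. First, the theorem of Mitkovski and Wick
remains true when $[T]_p$ and $[T^*]_q$ are finite with $p,q\ge2$ and
$p+q>2p_*$, and their Rudin--Forelli axiom can be replaced by a weaker one that
holds on all bounded symmetric domains. The conclusion is also stronger: $T$ is a
norm limit of Toeplitz operators, and its Berezin transform decides compactness.
Second, $p_*$ is the exact threshold on every bounded symmetric domain and for
every standard weight, for boundedness as well as compactness. On the ball the
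whole line $p+q=2p_*$ is the threshold for boundedness. Third, on the ball we
settle the endpoint. A rearrangement-invariant space $X$ gives the RKT for
boundedness if and only if it lies in the Lorentz space $L^{p_*,1}$. It gives the
RKT for compactness if and only if its unit ball is uniformly absolutely
continuous in $L^{p_*,1}$. In higher rank we locate the endpoint space only up to
a power of the logarithm (Remark~\ref{rem:rank}).

Section~\ref{sec:spaces} describes the spaces and fixes notation.
Section~\ref{sec:bdd} treats boundedness. Section~\ref{sec:cpt} treats
compactness and the Toeplitz algebra, and answers questions raised at the end of
\cite{MW}. The examples that prove sharpness are built in
Section~\ref{sec:sharp}.

\section{Bergman-type spaces}\label{sec:spaces}

Let $\Om\subset\mathbb C^n$ be a domain containing $0$, and let $\sigma$ be a
finite measure on $\Om$ with a positive continuous density. Let $\Bo$ be the space
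of holomorphic functions in $L^2(\sigma)$, with reproducing kernels $K_z$ and
$k_z=K_z/\norm{K_z}$. Put
\[
d\la(z)=\norm{K_z}^2d\sigma(z),\qquad \om(z,w)=\abs{\ip{k_z}{k_w}} .
\]
For a function $\Phi$ on $\Om\times\Om$, $\norm\Phi$ denotes the norm on
$L^2(\la)$ of the operator $x\mapsto\int\Phi(z,\cdot)x(z)\,d\la(z)$. We call $\Bo$
a \emph{Bergman-type space} if the following conditions hold, with implied
constants independent of the points and sets involved.

\begin{itemize}
\item[B.1] Each $z\in\Om$ has an involution $\vp_z\in\mathrm{Aut}(\Om)$ with
$\vp_z(0)=z$.
\item[B.2] A metric $d$ with compact closed balls induces the topology of $\Om$,
and $d(\vp_z(u),\vp_z(v))\simeq d(u,v)$. We write $D(z,r)$ for its open balls,
and $z\to\infty$ for $d(0,z)\to\infty$.
\item[B.3] $\la(\vp_z(E))\simeq\la(E)$ and $\om(z,w)\simeq1/\norm{K_{\vp_z(w)}}$.
Also $\norm{K_z}\to\infty$ as $z\to\infty$.
\item[B.4] There is $\kappa\in[0,2)$ such that $\norm{\om^\theta}<\infty$ for all
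$\theta>\kappa/2$.
\end{itemize}

Conditions B.1--B.3 are the axioms A.1--A.5 and A.7 of \cite{MW}. We have added
only the conventions on the density of $\sigma$ and the topology of $d$, which
hold in all the examples given there. Their Rudin--Forelli axiom A.6 says that
\[
\int\om(z,w)^{(r+s)/2}\norm{K_w}^{(s-r)/2}d\la(w)\lesssim\norm{K_z}^{(s-r)/2}
\]
for all $r>\kappa>s>0$, or for all $r=s>0$ when $\kappa=0$. By Schur's test it
implies B.4 with the same $\kappa$. Their axiom A.8, finite asymptotic dimension,
will be assumed only in Theorem~\ref{thm:cpt}(c).

The following are immediate from B.1--B.3. For fixed $r$ we have
$\la(D(z,r))\simeq1$. The operators $U_zf=(f\circ\vp_z)k_z$ and their inverses
are uniformly bounded, and $U_z^*K_u=\overline{k_z(u)}K_{\vp_z(u)}$. Finally,
$\om(z,w)\to0$ uniformly as $d(z,w)\to\infty$, so $k_z\to0$ weakly as
$z\to\infty$.

\begin{lm}\label{lm:tail}
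If $\theta>\kappa/2$, then $\norm{\om^\theta1_{d>R}}\to0$ as $R\to\infty$, and
$\sup_w\int\om(z,w)^{2\theta}d\la(z)<\infty$.
\end{lm}

\begin{proof}
For $\kappa/2<\theta'<\theta$ we have
$\om^\theta1_{d>R}\le\om^{\theta'}\sup_{d>R}\om^{\theta-\theta'}$, which gives the
first claim. If $B$ is a small Euclidean ball about $0$, the sub-mean value
inequality gives $\int_B\om(z,w)^\theta d\la(w)\gtrsim\norm{K_z}^{-\theta}$. By
B.4, $\int\norm{K_z}^{-2\theta}d\la<\infty$. The second claim follows by the
change of variables $\vp_w$.
\end{proof}

\subsection{Some Examples}
The Fock space is a Bergman-type space with $\kappa=0$. Our main examples are the
following; see \cite{FK1} for the formulas.

\begin{example}
Let $\Om$ be an irreducible bounded symmetric domain of rank $r$, multiplicities
$a,b$ and genus $g=2+a(r-1)+b$. Let $h(z,w)$ be its Jordan triple determinant, a
polynomial in $z$ and $\bar w$. For $\nu>g-1$ let $\sigma$ be the probability
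measure $c\,h(z,z)^{\nu-g}dv$, so that $K_w(z)=h(z,w)^{-\nu}$. With the Bergman
metric, B.1--B.3 hold with equalities. Put
\[
\rho=g-1,\qquad\kappa=\frac{2\rho}{\nu},\qquad\text{so that}\qquad
p_*=\frac{2\nu-\rho}{\nu-\rho}.
\]
Then $\int\norm{K_u}^{-s}d\la<\infty$ exactly when $s>\kappa$. For
$\theta>\kappa/2$, the kernel $\om^\theta$ therefore acts by convolution with a
function in $L^s(G)$ for some $1\le s<2$, where $G=\mathrm{Aut}(\Om)_0$. The
Kunze--Stein theorem \cite{Cow} states that $L^s(G)*L^2(G)\subset L^2(G)$ for
$1\le s<2$ when $G$ is connected and semisimple with finite center. Hence B.4
holds. The same argument applies to a product of irreducible domains, with
arbitrary such weights and with $\kappa$ the largest of the values for the
factors. We call these the \emph{standard weighted spaces}.

The ball $\mathbb B_n$ has $\rho=n$. Every unweighted irreducible domain has
$p_*=g+1$.
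\end{example}

\subsection{Localized Operators}
We call a linear map $T$ from the span of the kernels into $\Bo$
\emph{admissible} if there is a map $T^*$ of the same kind with
$\ip{Tk_z}{k_w}=\ip{k_z}{T^*k_w}$. Set
\[
F(z,w)=\abs{\ip{Tk_z}{k_w}},\qquad G_z(w)=\frac{F(z,w)}{\om(z,w)},\qquad
d\sigma_z=\om(z,\cdot)^2d\la .
\]
The function $F$ is continuous by Hartogs' theorem. By B.3,
$\abs{U_zTk_z}\circ\vp_z\simeq G_z$, and the image of $\sigma$ under $\vp_z$ is
comparable to $\sigma_z$. Therefore
\begin{equation}\label{eq:Lp}
\norm{U_zTk_z}_{L^p(\sigma)}^p\simeq\int F(z,w)^p\om(z,w)^{2-p}d\la(w).
\end{equation}
In a standard weighted space, $\abs{U_zTk_z}$ on $(\Om,\sigma)$ and $G_z$ on
$(\Om,\sigma_z)$ have the same distribution.

The map $Vf(z)=\ip f{k_z}$ is an isometry of $\Bo$ into $L^2(\la)$. For $f_1,f_2$
in the span of the kernels, two applications of this fact give
\[
\ip{Tf_1}{f_2}=\int\!\!\int\ip{Tk_z}{k_w}Vf_1(z)\overline{Vf_2(w)}\,d\la(z)\,d\la(w).
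\]
So $T$ is bounded, with $\norm T\le\norm F$, whenever $\norm F<\infty$. We say
that $T$ is \emph{localized} if $\norm F<\infty$ and $\norm{F1_{d>R}}\to0$ as
$R\to\infty$. This is the weak localization of \cite{IMW} with the Schur
conditions replaced by the operator norm.

\subsection{Rearrangement-invariant Spaces}
For standard weighted spaces, $X$ will denote a rearrangement-invariant Banach
function space in the sense of \cite{BS}, represented on $(0,1)$. We write $f^*$
for the decreasing rearrangement of $\abs f$, and
\[
\norm f_{p,1}=\int_0^1f^*(t)t^{1/p-1}dt,\qquad
\mu_X(\tau)=\sup_{\norm f_X\le1}\int_0^\tau f^*(t)t^{1/p_*-1}dt .
\]
Inclusions between such spaces are automatically continuous. We write
$f_1\prec f_2$ if $\int_0^tf_1^*\le\int_0^tf_2^*$ for all $t$. This implies
$\norm{f_1}_X\le\norm{f_2}_X$ \cite[Theorem II.4.6]{BS}.

We say that $X$ has the \emph{RKT for boundedness} if every admissible $T$ with
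$[T]_X+[T^*]_X<\infty$ is bounded. It has the \emph{RKT for compactness} if every
bounded $T$ with $[T]_X+[T^*]_X<\infty$ and $\lim_{z\to\infty}\norm{Tk_z}=0$ is
compact.

\section{Reproducing kernel thesis for boundedness}\label{sec:bdd}

\begin{thm}\label{thm:bdd}
Let $T$ be an admissible operator on a Bergman-type space. Suppose that either
\begin{itemize}
\item[(i)] $[T]_p+[T^*]_q<\infty$ for some $2\le p,q<\infty$ with $p+q>2p_*$, or
\item[(ii)] $[T]_p<\infty$ for some finite $p>2p_*-2=4/(2-\kappa)$.
\end{itemize}
Then $T$ is localized, and in particular bounded.
\end{thm}

For $p=q$ and under A.6, the boundedness is the theorem of \cite{MW}. Under (ii)
it was known on the disc \cite{LRZ} and on the Fock space \cite{WCZ}.

\begin{proof}
(i) Put $m=p+q$ and $\theta=(m-4)/(m-2)$. The inequality $m>2p_*$ says exactly
that $\theta>\kappa/2$. For nonnegative functions $x=x(z)$ and $y=y(w)$,
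\[
Fxy=\big(F^p\om^{2-p}x^2\big)^{1/m}\big(F^q\om^{2-q}y^2\big)^{1/m}
\big(\om^\theta xy\big)^{1-2/m}.
\]
For a Borel set $E\subset\Om\times\Om$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\norm{F1_E}\le\Big(\sup_z\int1_EF^p\om^{2-p}d\la(w)\cdot
\sup_w\int1_EF^q\om^{2-q}d\la(z)\Big)^{\frac1m}\norm{\om^\theta1_E}^{1-\frac2m}.
\end{equation}
The two suprema are finite by \eqref{eq:Lp}. Take $E=\Om\times\Om$, then take
$E=\{d>R\}$ and use Lemma~\ref{lm:tail}.

(ii) Now $\theta=1-2/p>\kappa/2$. Argue in the same way from
\[
Fxy=\big(F^p\om^{2-p}x^2\big)^{1/p}\big(\om^{2\theta}y^2\big)^{1/p}
\big(\om^\theta xy\big)^{1-2/p},
\]
using Lemma~\ref{lm:tail} for the middle factor.
\end{proof}

\subsection{The Endpoint on the Ball}

\begin{thm}\label{thm:end}
Let $T$ be admissible on a standard weighted space over $\mathbb B_n$, and suppose
that $[T]_X+[T^*]_X<\infty$. If $X\subset L^{p_*,1}$, then $T$ is bounded. If
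$\mu_X(\tau)\to0$ as $\tau\to0$, then $T$ is localized.
\end{thm}

We slice the ball into layers and control each pair of layers by a maximal
function on the boundary. This idea comes from Ionescu's endpoint Kunze--Stein
estimate \cite{Ion}.

\begin{proof}
Write $p=p_*$. The conjugate exponent is $p'=2-n/\nu\in(1,2)$. We prove the
following for any measurable kernel $F\ge0$:
\begin{equation}\label{eq:end}
\norm F\lesssim\sup_z\norm{F(z,\cdot)/\om(z,\cdot)}_{L^{p,1}(\sigma_z)}
+\sup_w\norm{F(\cdot,w)/\om(\cdot,w)}_{L^{p,1}(\sigma_w)}.
\end{equation}
This gives the first assertion. The set $\{w:d(z,w)>R\}$ has $\sigma_z$-measure
$\tau_R$ independent of $z$, and $\tau_R\to0$. So \eqref{eq:end} also gives
$\norm{F1_{d>R}}\lesssim\mu_X(\tau_R)([T]_X+[T^*]_X)$, which is the second
assertion.

Let $L_j=\{2^{-j-1}<1-\abs z^2\le2^{-j}\}$ for $j\ge0$. Assume that the first
supremum in \eqref{eq:end} is at most $1$. We claim that for some $c>0$,
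\begin{equation}\label{eq:layers}
\norm{F1_{L_j\times L_{j+k}}}\lesssim2^{-ck}\qquad(j,k\ge0).
\end{equation}
For fixed $k$ these blocks have disjoint rows and disjoint columns. Summing in $k$
then bounds the part of $F$ on which the layer of $w$ is at least that of $z$. The
transposed argument bounds the rest by the second supremum.

To prove \eqref{eq:layers}, put $l=j+k$ and let $B\subset L_l$ be measurable. Let
$S$ be the normalized measure on the sphere. The radial projection of $\la|_B$ to
the sphere is $2^{nl}\beta\,dS$, where $0\le\beta\lesssim1$. Let $M$ be the
maximal operator over the sets $\{\xi':\abs{1-\ip\xi{\xi'}}\le\delta\}$. These
sets have measure $\lesssim\delta^n$, and $M$ is bounded on $L^s(S)$ for $s>1$
\cite[Chapter 5]{Rud}.

Fix $z\in L_j\setminus\{0\}$ and put $\xi=z/\abs z$. If $w\in L_l$ and
$1/\om(z,w)\le u$, then
\[
\abs{1-\ip\xi{w/\abs w}}\le2\abs{1-\ip zw}\le2\,u^{1/\nu}2^{-(j+l)/2}.
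\]
Hence $\la\{w\in B:1/\om(z,w)\le u\}\lesssim2^{nk/2}u^{n/\nu}M\beta(\xi)$.
Multiply by $u^{-2}$ and sum over $u=2t,4t,\dots$ to obtain
\[
\sigma_z\{w\in B:1/\om(z,w)>t\}\lesssim2^{nk/2}M\beta(\xi)\,t^{-p'}.
\]
H\"older's inequality between $L^{p,1}$ and $L^{p',\infty}$ now gives
\[
\int_BF(z,w)\,d\la(w)=\int\frac F\om\cdot\frac{1_B}\om\,d\sigma_z
\lesssim\big(2^{nk/2}M\beta(\xi)\big)^{1/p'}.
\]
For $s>p'$ we have $\int(M\beta)^{s/p'}dS\lesssim\int\beta\,dS=2^{-nl}\la(B)$.
Therefore
\[
\Big\|\int_BF(\cdot,w)\,d\la(w)\Big\|_{L^s(L_j,\la)}
\lesssim2^{nk(\frac1{2p'}-\frac1s)}\la(B)^{1/s}.
\]
The exponent of $2^{nk}$ is negative for $s<2p'$. Choose $p'<s_0<2<s_1<2p'$. The
Stein--Weiss interpolation theorem \cite[Theorem IV.5.5]{BS} turns the restricted
estimates at $s_0$ and $s_1$ into \eqref{eq:layers}.
\end{proof}

\section{Reproducing kernel thesis for compactness}\label{sec:cpt}

Let $T_u=V^*M_uV$ be the Toeplitz operator with symbol $u$, and let $\BUC$ be the
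algebra of bounded uniformly continuous functions on $(\Om,d)$. Let
$\mathcal T_{L^\infty}$ and $\mathcal T_{\BUC}$ be the closed algebras generated by
the Toeplitz operators with the indicated symbols. Write
$\widetilde T(z)=\ip{Tk_z}{k_z}$ and $T^z=U_zTU_z^*$.

Axiom A.8 of \cite{MW} asks for an integer $N_0$ with the following property. For
each $R$, $\Om$ has a Borel partition $\{\Om_j\}$, with bounded diameters, whose
closed $R$-neighborhoods $\Om_j^+$ cover each point at most $N_0$ times.

\begin{thm}\label{thm:cpt}
The following hold on every Bergman-type space.
\begin{itemize}
\item[(a)] $\mathcal T_{L^\infty}=\mathcal T_{\BUC}=\mathrm{clos}\{T_u:u\in\BUC\}$,
and this algebra contains every localized operator.
\item[(b)] A localized operator $T$ is compact if and only if
$\widetilde T(z)\to0$ as $z\to\infty$.
\item[(c)] If A.8 holds, the criterion in \textup{(b)} is valid for every
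$T\in\mathcal T_{L^\infty}$, and
\[
\norm T_e\simeq\sup_{\norm f\le1}\limsup_{z\to\infty}\norm{T^zf}.
\]
\end{itemize}
In particular, all of this applies to the operators of Theorem~\ref{thm:bdd} and
to the localized operators of Theorem~\ref{thm:end}.
\end{thm}

The equality $\mathcal T_{L^\infty}=\mathcal T_{\BUC}$ in this generality, and the
Berezin criterion in (c), were left open in \cite{MW}. On symmetric domains, see
\cite{DDO} for the first and \cite{Hag} for the second. Density of Toeplitz
operators is due to Xia \cite{Xia} on the unweighted ball, and to Dewage
\cite{Dew} on irreducible symmetric domains with $\nu>g-1+a(r-1)/2$. Part (a)
removes this restriction on $\nu$. Our proof of (a) follows Xia's plan of reducing
to sums over a separated sequence and continuing analytically off the diagonal.
The proof of (c) adapts that of \cite{MW}.

Call a bounded measurable function on $\Om\times\Om$ a \emph{band kernel} if it
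vanishes on $\{d>R\}$ for some $R$. Band kernels act boundedly on $L^2(\la)$ and
form an algebra under composition. We write $(f_1\otimes f_2)f=\ip f{f_2}f_1$.

\begin{prop}\label{prop:band}
For every band kernel $\Phi$, the operator
\[
V^*\Phi V=\iint\Phi(z,w)\,k_w\otimes k_z\,d\la(z)\,d\la(w)
\]
belongs to $\mathcal S:=\mathrm{clos}\{T_u:u\in\BUC\}$.
\end{prop}

\begin{proof}
Choose a maximal $1$-separated sequence $\{z_j\}$ and a Borel partition of $\Om$
into sets $P_j\subset D(z_j,1)$. Write $\vp_j$ and $U_j$ for $\vp_{z_j}$ and
$U_{z_j}$, and put $E_j(u)=U_j^*K_u$. For a compact set $C$ the sets $\vp_j(C)$
have bounded overlap, because $\la(D(z,r))\simeq1$. Also
$\int_C\abs{U_jf}^2d\sigma\simeq\int_{\vp_j(C)}\abs f^2d\sigma$. Cauchy's
estimates on a slightly larger compact set therefore give
\begin{equation}\label{eq:PP}
\sum_j\sup_C\big(\abs{U_jf}+\abs{\nabla U_jf}\big)^2\lesssim_C\norm f^2 .
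\end{equation}
For $c\in\ell^\infty$ let $Y_c(u,v)=\sum_jc_jE_j(u)\otimes E_j(v)$, so that
\[
\ip{Y_c(u,v)f_1}{f_2}=\sum_jc_jU_jf_1(v)\overline{U_jf_2(u)}.
\]
By \eqref{eq:PP}, $Y_c$ is a locally bounded operator-valued function,
antiholomorphic in $u$ and holomorphic in $v$.

We first show that $Y_c(u,u)\in\mathcal S$. Let $\chi_j$ be the multiple of
$(\delta-d(\cdot,\vp_j(u)))_+$ with $\int\chi_jd\la=1$. The function
$\chi=\sum_jc_j\norm{E_j(u)}^2\chi_j$ is bounded and Lipschitz, and
$T_\chi=\int\chi(w)k_w\otimes k_w\,d\la(w)$. A point $w$ in the support of
$\chi_j$ equals $\vp_j(u')$ with $d(u,u')\lesssim\delta$, and then
\[
k_w\otimes k_w=\norm{E_j(u')}^{-2}E_j(u')\otimes E_j(u').
\]
As $\delta\to0$, the ratio $\norm{E_j(u')}/\norm{E_j(u)}$ tends to $1$ uniformly
in $j$. So \eqref{eq:PP} shows that $\norm{T_\chi-Y_c(u,u)}\to0$.

If a bounded functional $\Lambda$ annihilates $\mathcal S$, then
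$\Lambda(Y_c(u,v))$ vanishes on the diagonal, and hence identically. Thus
$Y_c(u,v)\in\mathcal S$ for all $u$ and $v$.

Finally, split the integral defining $V^*\Phi V$ according to $z\in P_j$, and
substitute $z=\vp_j(v)$ and $w=\vp_j(u)$. Then $u$ and $v$ range in a compact set
$C$ independent of $j$. On $C$ we have $k_{\vp_j(u)}=\epsilon_j(u)E_j(u)$ with
$\abs{\epsilon_j}\simeq1$. Cut $C$ into finitely many pieces of Euclidean diameter
less than $\delta$, and on each piece replace $E_j$ by its value at one point. By
\eqref{eq:PP} this changes the operator by $O(\delta)$ in norm. The result is a
finite sum of operators $Y_c(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cpt}]
(a) Let $\mathcal A$ be the closure of the operators $V^*\Phi V$ with $\Phi$ a
band kernel. The projection $VV^*$ has a kernel of modulus $\om$, so by
Lemma~\ref{lm:tail} it is a norm limit of band kernels. Hence $\mathcal A$ is an
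algebra, and it contains $T_u=V^*M_u(VV^*)V$ for all bounded $u$. By
Proposition~\ref{prop:band},
\[
\mathcal A\subset\mathcal S\subset\mathcal T_{\BUC}\subset
\mathcal T_{L^\infty}\subset\mathcal A .
\]
The operator $\mathbf T=VTV^*$ has kernel $\ip{Tk_z}{k_w}$, and
$T=V^*\mathbf TV$. If $T$ is localized, then $\mathbf T$ is the norm limit of the
band kernels $\mathbf T1_{d\le R}$, so $T\in\mathcal A$.

(b) Necessity holds because $k_z\to0$ weakly. Suppose that $T$ is bounded and
$\widetilde T(z)\to0$. The functions $\ip{TU_z^*K_v}{U_z^*K_u}$ of $(u,\bar v)$
form a normal family. Each of their limits as $z\to\infty$ vanishes for $u=v$, and
so vanishes identically. Taking $v=0$, we get
\begin{equation}\label{eq:local}
\lim_{z\to\infty}\ \sup_{d(z,w)\le R}F(z,w)=0\qquad\text{for every }R.
\end{equation}
Thus $\mathbf T1_{d\le R}$ is a norm limit of bounded kernels of compact support,
and it is compact. If $T$ is localized, it follows that $\mathbf T$ and $T$ are
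compact.

(c) By the proof of (a), there is a band kernel $\Phi$ with
$\norm{\mathbf T-\Phi}<\epsilon$. Take the partition in A.8 for the band width
$R\geq 1$ of $\Phi$. It is locally finite, and
$\Phi=\sum_j1_{\Om_j}\Phi1_{\Om_j^+}$. Each term is compact, and the norm of a
tail is at most $\sqrt{N_0}$ times the supremum of the norms of its terms. Hence
\[
\norm T_e\le(1+\sqrt{N_0})\epsilon+
\sqrt{N_0}\limsup_j\big\|1_{\Om_j}\mathbf T1_{\Om_j^+}\big\|.
\]
If $\widetilde T(z)\to0$, the last term is zero by \eqref{eq:local}, so $T$ is
compact.

In general, let $x_j$ be unit vectors supported in $\Om_j^+$, and let
$z_j\in\Om_j$. The substitution $w=\vp_{z_j}(u)$ gives $V^*x_j=U_{z_j}^*f_j$,
where $f_j=\int_Cy_j(u)K_u\,d\la(u)$, the set $C$ is compact, and $\{y_j\}$ is
bounded in $L^2(\la)$. So $\{f_j\}$ is relatively compact. Moreover
$\norm{f_j}\simeq\norm{V^*x_j}\le1$, with constants independent of $C$. If
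$f_j\to f$ along a subsequence, then along it
$\limsup\norm{\mathbf Tx_j}\lesssim\limsup\norm{T^{z_j}f}$. This proves the upper
bound for $\norm T_e$. The lower bound holds because $U_z^*f\to0$ weakly, as one
checks on the kernels $f=K_u$.
\end{proof}

\section{Sharpness of the reproducing kernel thesis}\label{sec:sharp}

\begin{thm}\label{thm:sharp}
Consider a standard weighted space over any bounded symmetric domain.
\begin{itemize}
\item[(a)] If $X$ has the RKT for boundedness, then $X\subset L^{p_*,1}$.
\item[(b)] If $X$ has the RKT for compactness, then $\mu_X(\tau)\to0$ as
$\tau\to0$.
\end{itemize}
Consequently, $L^p$ has either thesis if and only if $p>p_*$. On the ball, the
conditions in \textup{(a)} and \textup{(b)} are necessary and sufficient.
\end{thm}

\begin{thm}\label{thm:pair}
On every standard weighted space over $\mathbb B_n$, if $p,q\ge2$ and
$p+q\le2p_*$, then there is an unbounded admissible $T$ with
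$[T]_p+[T^*]_q<\infty$.
\end{thm}

For instance, on the unweighted disc $L^3$ has neither thesis, and $L^{3,1}$ has
the one for boundedness only. A uniform bound on
$\int\abs f^3\log^\beta(e+\abs f)\,dA$, for $f=U_zTk_z$ and $f=U_zT^*k_z$, gives
either thesis exactly when $\beta>2$. The failure of the compactness criterion for
$L^3$ on the disc is the result of \cite{MZ,Looi} quoted above. Taking $q=2$ in
Theorem~\ref{thm:pair} shows that the exponent of \cite{LRZ} is sharp on the
Hilbert space.

\subsection{Atoms on the Siegel Domain}
Let $\Om$ be irreducible. We pass to its realization as a Siegel domain
\cite{Loos,FK2}. The Cayley transform induces a unitary map that takes normalized
kernels to unimodular multiples of normalized kernels. So it preserves $F$, $\om$,
$G_z$ and $\sigma_z$.

The data are a simple Euclidean Jordan algebra $\mathcal J$ of rank $r$, with unit
$e$, determinant $\Delta$ and cone $\mathcal C$, a complex vector space
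$\mathcal U$, and a $\mathcal C$-positive Hermitian map $Q$ on $\mathcal U$. The
domain consists of the points $(Z,\zeta)=(x+iy+iQ(\zeta,\zeta),\zeta)$ with
$y\in\mathcal C$. We write such a point as $(\eta,y)$, where $\eta=(x,\zeta)$
belongs to the nilpotent group $N=\mathcal J\times\mathcal U$. This group acts by
left multiplication on $\eta$. We have $d\la=c\,\Delta(y)^{-g}dy\,d\eta$ and
\[
\om\big((\eta,y),(\eta',y')\big)=
\frac{\Delta(2y)^{\nu/2}\Delta(2y')^{\nu/2}}
{\abs{\Delta(y+y'+Q(\zeta,\zeta)+ix)}^{\nu}},\qquad(x,\zeta)=\eta^{-1}\eta'.
\]
The gauge $\abs\eta=\abs x+\abs\zeta^2$ satisfies a quasi-triangle inequality, and
its ball of radius $R$ has Haar measure $cR^{\dim\Om}$. Let $o=(1_N,e/2)$ and
\[
\ell(\eta)=\abs{\Delta(e+Q(\zeta,\zeta)+ix)},\qquad\text{so that}\qquad
\om(\eta o,\eta'o)=\ell(\eta^{-1}\eta')^{-\nu}.
\]

We need two inequalities:
\begin{gather}
\om(z,z')\,\om(z',z'')\lesssim\om(z,z''),\label{eq:tri}\\
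\om\big(\eta o,(\eta',y)\big)\lesssim
\Delta(y)^{\nu/2}\ell(\eta^{-1}\eta')^{-\nu}.\label{eq:deep}
\end{gather}
For \eqref{eq:tri}, move $z'$ to the origin of the bounded realization and use
that $h$ is bounded. In particular $\ell(\eta\eta')\lesssim\ell(\eta)\ell(\eta')$.
For \eqref{eq:deep}, use \eqref{eq:tri} to replace $\eta o$ by $(\eta,e)$, and
then use
\begin{equation}\label{eq:mono}
\abs{\Delta(y+y'+ix)}\ge\abs{\Delta(y+ix)}\qquad
(y\in\mathcal C,\ y'\in\overline{\mathcal C}).
\end{equation}
This holds because the polynomial $t\mapsto\Delta(y+ty'+ix)$ has no zeros with
$\operatorname{Re}t\ge0$.

Choose a basis $\{\xi_l\}\subset\mathcal C$ of $\mathcal J$ and a large integer
$m$, and put
\[
\psi(Z,\zeta)=\prod_l\big(1-i\operatorname{tr}(Z\xi_l)\big)^{-m}.
\]
Each bracket has real part at least $1$, so
$\abs{\psi(\eta,y)}\lesssim(1+\abs\eta+\abs y)^{-m}$. Since $\nu-g>-1$, we can fix
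$m>\dim\Om+1$ so large that
\begin{equation}\label{eq:psi}
\iint\abs{\psi(\eta,y)}\Delta(y)^{\nu-g}dy\,d\eta<\infty .
\end{equation}
Let $\phi$ be the normalization of $\psi k_o$. Kernels with improved decay of this
kind are familiar from atomic decompositions \cite{CR}. For $s$ in the group
generated by $N$ and the dilations $(Z,\zeta)\mapsto(HZ,\sqrt H\zeta)$, let
$\phi_s$ be the image of $\phi$ under the associated unitary operator. With
$a_s(z)=\abs{\psi(s^{-1}z)}$ we have
\[
\abs{\ip{\phi_s}{k_z}}\simeq a_s(z)\,\om(so,z).
\]

\begin{lm}\label{lm:atoms}
\textup{(a)} There is $M$ such that $\{\phi_{s_i}\}$ is a Riesz sequence whenever
the points $s_io$ are $M$-separated.

\textup{(b)} For the operator $\phi_{s'}\otimes\phi_s$ we have
$G_z(w)\lesssim a_s(z)a_{s'}(w)/\om(so,s'o)$.

\textup{(c)} If $s,s'\in N$, then also
$\int G_z\,d\sigma_z\lesssim a_s(z)\,\om(so,s'o)$.
\end{lm}

\begin{proof}
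(a) Let $\om_2$ be the composition of the kernel $\om$ with itself. Then
$\abs{\ip{\phi_s}{\phi_{s'}}}\lesssim\om_2(so,s'o)$. By \eqref{eq:tri}, $\om_2$
varies by bounded factors on unit balls. So for $M>2$ the off-diagonal part of the
Gram matrix has norm at most a constant times
\[
\norm{\om_21_{d>M-2}}\le2\norm\om\norm{\om1_{d>M/2-1}} .
\]
This tends to zero as $M\to\infty$, by Lemma~\ref{lm:tail}.

(b) Apply \eqref{eq:tri} to the chain $z,so,s'o,w$.

(c) By \eqref{eq:tri}, $\om(so,z)\om(z,w)\lesssim\om(so,w)$. Hence
\[
\int G_z\,d\sigma_z=\int F(z,w)\om(z,w)\,d\la(w)\lesssim
a_s(z)\int a_{s'}(w)\,\om(so,w)\,\om(s'o,w)\,d\la(w).
\]
For $w=(\eta,y)$, \eqref{eq:deep} and the submultiplicativity of $\ell$ give
$\om(so,w)\om(s'o,w)\lesssim\Delta(y)^\nu\om(so,s'o)$. Now use \eqref{eq:psi}.
\end{proof}

Fix a maximal set $\Gamma\subset N$ for which $\Gamma o$ is $M$-separated.
Partition $N$ into Borel cells $P_\ga$, $\ga\in\Gamma$, with $\abs{P_\ga}\simeq1$
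and with $\ga^{-1}P_\ga$ contained in a fixed bounded set. Comparison with an
integral gives
\begin{equation}\label{eq:sum}
\sum_{\ga\in\Gamma}a_\ga(\eta,y)\lesssim(1+\abs y)^{-1}.
\end{equation}

\begin{lm}\label{lm:matrix}
For each $j\ge1$ there is a matrix $\Phi_j$ on $\Gamma\times\Gamma$ with
$0\le\Phi_j\lesssim2^{-j\rho}$, all of whose row and column sums are $\simeq1$,
with the following property. On the support of $\Phi_j$ we have
$\ell(\ga^{-1}\ga')\simeq2^j$, and $\abs{\ga^{-1}\ga'}$ is bounded by a constant
depending on $j$.
\end{lm}

\begin{proof}
Put $L=2^j$. Consider the elements $x\in\mathcal J$ with one eigenvalue in
$[2L,3L]$ and the others in $[-1,1]$. In spectral coordinates Lebesgue measure has
density $c\prod_{i<i'}\abs{x_i-x_{i'}}^a$ \cite[Theorem VI.2.3]{FK2}. So these $x$
form a set of measure $\simeq L^{1+a(r-1)}$.

Let $e_1$ be the primitive idempotent belonging to the large eigenvalue. It
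induces a Peirce decomposition $\mathcal U=\mathcal U_1\oplus\mathcal U_0$ with
$\dim\mathcal U_1=b$. Here $Q(\mathcal U_\alpha,\mathcal U_\beta)$ lies in the
Peirce space of $e_1$ with eigenvalue $(\alpha+\beta)/2$. Let $W$ be the set of
pairs $(x,\zeta_1+\zeta_0)$ with $x$ as above, $\abs{\zeta_1}^2\le L$ and
$\abs{\zeta_0}\le1$. Then $\abs W\simeq L^{1+a(r-1)+b}=L^\rho$.

On $W$, the three Peirce components of $e+Q(\zeta,\zeta)+ix$ are $O(L)$,
$O(\sqrt L)$ and $O(1)$. Scaling the components by $L$, $\sqrt L$ and $1$
multiplies $\Delta$ by $L$. So $\ell\lesssim L$ on $W$. By \eqref{eq:mono}, also
$\ell\ge\abs{\Delta(e+ix)}\ge L$. Now set
\[
\Phi_j(\ga,\ga')=\abs W^{-1}
\abs{\{(\eta,\eta')\in P_\ga\times P_{\ga'}:\eta^{-1}\eta'\in W\}}.
\]
Since $N$ is unimodular, the row and column sums are $\abs{P_\ga}$ and
$\abs{P_{\ga'}}$. The claims about the support follow from the submultiplicativity
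of $\ell$ and the boundedness of $W$.
\end{proof}

\subsection{Necessity of the Lorentz Condition}
Put $t_j=2^{-j(2\nu-\rho)}$. Then $2^{j(\nu-\rho)}=t_j^{-1/p_*}$ and
$2^{-j\nu}=t_j^{1-1/p_*}$.

\begin{prop}\label{prop:ex}
Let $\Om$ be irreducible. For $k\ge1$ let $(c^k_j)_{j\ge1}$ be a finitely
supported sequence in $[0,1]$, and put
\[
f_k=\sum_jc_j^kt_j^{-1/p_*}1_{[0,t_j)},\qquad\Sigma_k=\sum_jc^k_j .
\]
There is an admissible operator $T$ with the following properties.
\begin{itemize}
\item[(a)] $[T]_X+[T^*]_X\lesssim\sup_k\norm{f_k}_X$.
\item[(b)] $T$ is bounded if and only if $\sup_k\Sigma_k<\infty$, and $T$ is
compact only if $\Sigma_k\to0$.
\item[(c)] If $\min\{j:c_j^k\ne0\}\to\infty$, then $\norm{Tk_z}\to0$ as
$z\to\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Choose disjoint finite sets $\Gamma_k\subset\Gamma$, each the intersection of
$\Gamma$ with a gauge ball. Take the $k$th ball so large that, for a fixed
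proportion of the $\ga\in\Gamma_k$, the $\ga$th row of $\sum_jc_j^k\Phi_j$ is
supported in $\Gamma_k$. Let $\Phi$ equal $\sum_jc_j^k\Phi_j$ on
$\Gamma_k\times\Gamma_k$, and zero elsewhere. Its $k$th block has norm
$\simeq\Sigma_k$, by Schur's test and by testing on the constant vector. Define
\[
T=\sum_\ga v_\ga\otimes\phi_\ga,\qquad
v_\ga=\sum_{\ga'}\Phi(\ga,\ga')\phi_{\ga'} .
\]
By Lemma~\ref{lm:atoms}(a), for $\ga\in\Gamma_k$ we have
$\norm{v_\ga}\lesssim\sum_jc_j^k2^{-j\rho/2}\lesssim1$. By \eqref{eq:sum}, the
series for $Tk_z$ converges absolutely. The transposed matrix defines $T^*$.

(a) Fix $\ga\in\Gamma_k$. Let $G^{\ga,j}_z$ be the function $G_z$ for the operator
$\sum_{\ga'\in\Gamma_k}\Phi_j(\ga,\ga')\phi_{\ga'}\otimes\phi_\ga$.
Lemmas~\ref{lm:atoms} and~\ref{lm:matrix} and \eqref{eq:sum} give
\begin{equation}\label{eq:two}
\sup_wG_z^{\ga,j}(w)\lesssim a_\ga(z)2^{j(\nu-\rho)},\qquad
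\int G_z^{\ga,j}d\sigma_z\lesssim a_\ga(z)2^{-j\nu}.
\end{equation}
Together these say that $G_z^{\ga,j}\prec Ca_\ga(z)t_j^{-1/p_*}1_{[0,t_j)}$. The
functional $f\mapsto\int_0^tf^*$ is subadditive, and it is additive on nonnegative
decreasing functions. So $\sum_jc_j^kG_z^{\ga,j}\prec Ca_\ga(z)f_k$. Take norms in
$X$ and sum over $\ga$ with \eqref{eq:sum}. The operator $T^*$ is treated in the
same way.

(b) If $\Phi$ is bounded, so is $T$, because $\{\phi_\ga\}$ is a Riesz sequence.
Conversely, let $T$ be bounded, and let $\{\tilde\phi_\ga\}$ be the biorthogonal
Riesz sequence. The identity
$\langle Tf,\tilde\phi_{\ga'}\rangle=\sum_\ga\Phi(\ga,\ga')\ip f{\phi_\ga}$
involves a finite sum, so it extends from the kernels to all $f$. Thus
$\Phi(\ga,\ga')=\langle T\tilde\phi_\ga,\tilde\phi_{\ga'}\rangle$. Hence $\Phi$ is
bounded, and it is compact if $T$ is.

(c) We have $\norm{Tk_z}\le\sum_\ga\abs{\ip{k_z}{\phi_\ga}}\norm{v_\ga}$. The
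coefficients $\abs{\ip{k_z}{\phi_\ga}}$ have bounded sum, and each tends to zero
as $z\to\infty$. Under the hypothesis, $\norm{v_\ga}\to0$ as $\ga\to\infty$. The
claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose first that $\Om$ is irreducible. Given $f=f^*\in X$, with $f(1)=0$, put
$c_j=t_j^{1/p_*}(f(t_j)-f(t_{j-1}))$. Then
\[
\sum_jc_jt_j^{-1/p_*}1_{[0,t_j)}\le f,\qquad
\sum_jc_j\simeq\sum_{j\geq1}t_j^{1/p_*}f(t_j)\gtrsim\norm f_{p_*,1}.
\]

(a) If $f\notin L^{p_*,1}$, then $\sum_j\min(c_j,1)=\infty$.
Proposition~\ref{prop:ex}, with $c_j^k=\min(c_j,1)1_{j\le k}$, gives an unbounded
$T$ with $[T]_X+[T^*]_X<\infty$.

(b) Suppose that $\mu_X(\tau)$ does not tend to zero. Then the unit ball of $X$
contains decreasing functions supported in $[0,\tau_k)$, with $\tau_k\to0$, whose
$L^{p_*,1}$ norms are bounded below. The sequence $(c_j)$ of the $k$th function
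vanishes where $t_j\ge\tau_k$. Decrease its terms to obtain a finitely supported
sequence $(c_j^k)$ with $\Sigma_k=\epsilon$, where $\epsilon\in(0,1]$ is fixed.
The resulting $T$ is bounded and not compact, although $[T]_X+[T^*]_X<\infty$ and
$\norm{Tk_z}\to0$.

If $\Om=\Om_1\times\Om'$ and the irreducible factor $\Om_1$ attains $\kappa$, take
the tensor product of the example on $\Om_1$ with the projection onto the
constants on $\Om'$. This multiplies $G_z(w)$ by the bounded factor
$1/\abs{K_{z'}(w')}$, and multiplies $\norm{Tk_z}$ by $1/\norm{K_{z'}}$. So it is
again a counterexample.

Finally, $L^p\not\subset L^{p_*,1}$ for $p\le p_*$. The sufficiency statements are
Theorems~\ref{thm:bdd}, \ref{thm:end} and~\ref{thm:cpt}.
\end{proof}

\subsection{Two Different Exponents}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
By symmetry, monotonicity and Theorem~\ref{thm:sharp}, we may assume that
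$p>q\ge2$ and $p+q=2p_*$. For a large number $L$ put
\[
A=L^{\nu-n},\qquad D=A^{(p-2)/n},\qquad H=A^{(p-q)/n}.
\]
Then $D\ge H$, and $D^2/H=L^2$ because $p+q-4=2n/(\nu-n)$. Let $\delta$ be the
dilation by $H$, which also acts on $N$. Fix $L$ so large that the points
$\delta^j\ga o$, for $j\ge0$ and $\ga\in\Gamma$, are $M$-separated.

Write $\ga\sim_j\ga'$ if $\abs{\ga^{-1}\delta^j(\ga')}\le C_0D^j$, where $C_0$ is
a large constant. Each $\ga'$ is related to $\simeq D^{jn}$ elements $\ga$, and
each $\ga$ is related to $\lesssim(D/H)^{jn}$ elements $\ga'$. Related pairs
satisfy $\om(\ga o,\delta^j\ga'o)\gtrsim L^{-j\nu}$. Define the bounded operators
\[
T_j=L^{-jn}\sum_{\ga\sim_j\ga'}\phi_{\delta^j\ga'}\otimes\phi_\ga,\qquad
S_J=T_1+\dots+T_J .
\]

Apply the matrix of $S_J$ to the indicator of $\Gamma\cap\{\abs\ga\le R\}$, whose
squared norm is $\simeq R^n$. For large $R$, each of the $J$ levels contributes
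$\gtrsim(R/H^j)^n(D/L)^{2jn}=R^n$ to the squared norm of the image. Hence
$\norm{S_J}\gtrsim J^{1/2}$.

By Lemma~\ref{lm:atoms}(b) and \eqref{eq:sum}, the functions $G_z$ for $T_j$ and
for $T_j^*$ are $\lesssim A^j$. Their norms in $L^2(\sigma_z)$ are, respectively,
\begin{align*}
\norm{T_jk_z}&\lesssim L^{-jn}(D/H)^{jn/2}=A^{-j(p-2)/2},\\
\norm{T_j^*k_z}&\lesssim\beta_j(z)L^{-jn}D^{jn/2}=\beta_j(z)A^{-j(q-2)/2}.
\end{align*}
Here, for $z=(\eta,y)$, the estimates \eqref{eq:deep} and \eqref{eq:sum} give
\[
\beta_j(z):=\sum_{\ga'}\abs{\ip{k_z}{\phi_{\delta^j\ga'}}}
\lesssim\min\{(y/H^j)^{\nu/2},\,H^j/y\}.
\]
By H\"older's inequality, $[S_J^*]_q\lesssim\sup_z\sum_j\beta_j(z)^{2/q}\lesssim1$.

For $S_J$ itself, the terms with $j\le k$ contribute at most $CA^k$ to $G_z$.
Chebyshev's inequality for the remaining terms gives
$\sigma_z\{G_z>2CA^k\}\lesssim A^{-kp}$, and this set is empty for $k\ge J$. So
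$[S_J]_p\lesssim J^{1/p}$.

The admissible operators with $[T]_p+[T^*]_q<\infty$ form a Banach space. If they
were all bounded, the closed graph theorem would give
$J^{1/2}\lesssim J^{1/p}$. This is false, since $p>2$.
\end{proof}

\begin{rem}\label{rem:rank}
We have not identified the optimal space $X$ in rank two or more. It lies in
$L^{p_*,1}$ by Theorem~\ref{thm:sharp}, and two more things can be said.

First, Theorem~\ref{thm:end} fails on the bidisc with equal weights. So it does
not follow from B.1--B.4, nor from the axioms of \cite{MW}. Let $\Phi_j$ be the
matrices of Lemma~\ref{lm:matrix} for the disc. The matrix
$\sum_{0<j<J}\Phi_j(\ga_1,\ga_1')\Phi_{J-j}(\ga_2,\ga_2')$ has entries
$\lesssim2^{-J}$, since boundedly many $j$ contribute to each entry. Its row and
column sums are $\simeq J$, and so is its norm, by testing on large boxes. For the
associated operator and its adjoint, the proof of \eqref{eq:two} gives
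$\norm{G_z}_\infty\lesssim2^{J(\nu-1)}$ and $\norm{G_z}_1\lesssim J2^{-J\nu}$.
Hence
\[
\norm{G_z}_{p_*,1}\lesssim\norm{G_z}_\infty^{1-1/p_*}\norm{G_z}_1^{1/p_*}
\lesssim J^{1/p_*},
\]
and the closed graph theorem produces an unbounded operator.

Second, the gap is at most logarithmic on every bounded symmetric domain. Let
$E_k=\{e^{-k}<\om\le e^{1-k}\}$; on this set $d\lesssim k$. Convolution with a
radial function $f\ge0$ has norm at most $\int f\,\Xi\,d\la$, where $\Xi$ is
Harish-Chandra's function, and the $L^2$ norm of $\Xi$ on a ball grows
polynomially with the radius \cite{Herz,Kna}. The integral
$\int\norm{K_u}^{-\kappa-1/k}d\la$ also grows polynomially in $k$. So
$\norm{\om^{\kappa/2}1_{E_k}}\lesssim k^\alpha$ for some $\alpha$. The sections of
$E_k$ have $\sigma_z$-measure $O(e^{-ck})$. Thus a uniform bound on
$\int G_z^{p_*}\log^\beta(e+G_z)\,d\sigma_z$, for $T$ and for $T^*$, makes both
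suprema in \eqref{eq:holder} $O(k^{-\beta})$ when $p=q=p_*$ and $E=E_k$. It
follows that $\norm{F1_{E_k}}\lesssim k^{\alpha-\beta/p_*}$, and $T$ is localized
once $\beta>p_*(\alpha+1)$.

We also do not know whether Theorem~\ref{thm:pair} holds for $p\ne q$ on
irreducible domains of higher rank.
\end{rem}

\end{document}
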